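\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\hP}{\widehat{\Pi}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\one}{\mathbf{1}}

\title{Level Order Polytopes and Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haase, Kohl, and Tsuchiya characterized the posets with a level order polytope in terms of negative cycles in weighted digraphs. Their proof rests on Miyazaki's levelness criterion and on his explicit construction of generators of the canonical module. We give a short proof that uses neither. For a poset that is not level, a single shortest path from the top to the bottom yields the obstruction, and the distances from the top certify it. Both forms of the characterization are obtained, and Miyazaki's criterion follows as a corollary.
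\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The order-preserving maps from a finite poset $\Pi$ to the unit interval form a lattice polytope, Stanley's order polytope $\order(\Pi)$ \cite{StanleyOrder}. Its Ehrhart ring is the Hibi ring of $\Pi$, and one would like to read the algebraic properties of this ring off the Hasse diagram. For instance, Hibi \cite{Hibi} proved that the ring is Gorenstein exactly when all maximal chains of $\Pi$ have the same length.

This note is about levelness, a weakening of the Gorenstein property due to Stanley \cite{StanleyCM}, which asks that the canonical module be generated in one degree. Ene, Herzog, Hibi, and Saeedi Madani \cite{EHHS} found a necessary condition for $\order(\Pi)$ to be level. The first complete criterion is due to Miyazaki \cite{Miyazaki}, and it involves certain zigzags in $\Pi$, the sequences with condition~$N$. Haase, Kohl, and Tsuchiya \cite{HKT} then attached a weighted digraph $\Gamma(S)$ to each set $S$ of covering pairs of $\Pi\cup\{\pm\infty\}$, see Definition~\ref{def:Gamma}, and proved the following. Here $L$ is the set of covering pairs that lie on longest chains.

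\begin{theorem*}[see Theorem~\ref{thm:main}]
A finite poset is level if and only if, whenever $\Gamma(S)$ has no negative cycle, $\Gamma(S\cup L)$ has none either. It suffices to test the sets $S$ formed by the ascending steps of a path with condition~$N$.
\end{theorem*}

These two assertions are Corollary~5.4 and Theorem~5.3 of \cite{HKT}. They imply that deciding levelness is in co-NP, see Corollary~\ref{cor:coNP}.

The difficult part is to produce a violating set $S$ for a poset that is not level. In \cite{HKT} this is done by quoting \cite[Lem.~3.8, Thm.~3.9]{Miyazaki}. There one takes a sequence with condition~$N$ that maximizes an alternating sum of ranks, defines a lattice point from it by a max-formula, and determines the values of this point along the sequence by two exchange arguments. A later treatment \cite[Sec.~3]{MiyazakiFiber}, which covers all divisorial powers of the canonical ideal, works with \emph{reduced} sequences instead of maximal ones. It again verifies explicit formulas through rank inequalities.

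Our proof needs no such formulas or exchanges. A generator of too high a degree gives a digraph in which $-\infty$ can be reached from $\infty$, and we take a shortest path. Its reverse, closed up by a longest chain, has negative weight. The reversed path alone creates no negative cycle, because the distances from $\infty$ change by exactly the arc weight along every arc of a shortest path. Condition~$N$ comes from discarding superfluous arcs beforehand. Beyond the description of the canonical module by interior lattice points, we use only the definition of distance in a digraph.

Section~\ref{sec:Background} fixes notation, and Section~\ref{sec:Proof} contains the proof. In Section~\ref{sec:Miyazaki}, which is not needed for the theorem, we deduce Miyazaki's criterion.

\section{Acknowledgements}

The theorem is due to Haase, Kohl, and Tsuchiya, and our proof of its easy implication (1)$\Rightarrow$(2) is theirs. Step~1 of the converse is a condensed form of the argument for \cite[Lem.~3.3]{Miyazaki}. The idea of finding a lattice point that is sharp along a whole zigzag is also Miyazaki's. Lemma~\ref{lem:potential} is the classical correspondence between potentials and the absence of negative cycles \cite[Sec.~8.2]{Schrijver}, a version of which is used in \cite{HKT}. That reversing a shortest path creates no negative cycle is the principle behind the successive shortest path algorithm for minimum cost flows \cite[Sec.~9.7]{AMO}. The contribution of this note is to let this principle replace Miyazaki's construction, in Steps~2 and~3.

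\section{Background and Notation}
\label{sec:Background}

\subsection{Level Order Polytopes}

Let $\Pi$ be a finite poset, and let $\hP$ be $\Pi$ with a new least element $-\infty$ and a new greatest element $\infty$. For $i\le j$ in $\hP$, let $\rk[i,j]$ be the largest number of steps in a chain from $i$ to $j$, and put $r=\rk[-\infty,\infty]$. Let $E$ be the set of covering pairs $(i,j)$, $i\lessdot j$, of $\hP$. Let $L\subset E$ consist of the pairs that lie on a chain with $r$ steps.

The \emph{order polytope} $\order(\Pi)\subset\R^{\Pi}$ is the set of order-preserving maps $\Pi\to[0,1]$. We write points of the cone over $\order(\Pi)$ as vectors $\x$ indexed by $\hP$, where $x_{-\infty}=0$ and $x_\infty$ is the \emph{height}. The lattice points of this cone and of its interior are then
\begin{align*}
C&=\{\x\in\Z^{\hP}: x_{-\infty}=0,\ x_j-x_i\ge 0\text{ for all }(i,j)\in E\},\\
C^\circ&=\{\x\in\Z^{\hP}: x_{-\infty}=0,\ x_j-x_i\ge 1\text{ for all }(i,j)\in E\}.
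\end{align*}
Each $\x\in C^\circ$ satisfies $x_j-x_i\ge\rk[i,j]$ for $i\le j$. Since the vector $k\mapsto\rk[-\infty,k]$ lies in $C^\circ$, the least height in $C^\circ$ is $r$. Let $C^\circ_r$ be the set of points of $C^\circ$ of height $r$.

The Ehrhart ring of $\order(\Pi)$ over a field is the semigroup algebra of $C$, graded by height. By the Danilov--Stanley theorem \cite[Thm.~6.31]{BG}, its canonical module is the ideal spanned by the monomials with exponent in $C^\circ$. Generation in a single degree therefore means the following.

\begin{definition}
The poset $\Pi$ is \emph{level} if $C^\circ=C^\circ_r+C$.
\end{definition}

As in \cite{HKT}, a point $\x\in C^\circ$ is \emph{sharp} along $(i,j)\in E$ if $x_j-x_i=1$. It is sharp along a set of pairs, or along a path, if it is sharp along each pair involved.

\subsection{Weighted Digraphs and Condition $N$}

\begin{definition}[{\cite[Def.~5.1]{HKT}}]
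\label{def:Gamma}
For $S\subset E$, the digraph $\Gamma(S)$ has node set $\hP$ and two kinds of arcs:
\begin{itemize}
\item an \emph{up arc} $i\to j$ of weight $-1$ for each $(i,j)\in E$;
\item a \emph{down arc} $j\to i$ of weight $+1$ for each $(i,j)\in S$.
\end{itemize}
\end{definition}

In \cite{HKT} this digraph is written $\Gamma(\Pi')$, where $\Pi'$ is the subposet of $\hP$ whose covering pairs are the elements of $S$.

All walks are directed, and the weight $w(\Pc)$ of a walk $\Pc$ is the sum of the weights of its arcs. A closed walk splits into cycles, so a closed walk of negative weight contains a negative cycle. If there is no negative cycle and $k$ is reachable from $s$, then among the walks from $s$ to $k$ there is one of least weight that repeats no node. We call it a \emph{shortest path}, and its weight the \emph{distance} from $s$ to $k$.

\begin{definition}[{\cite[Def.~3.1]{Miyazaki}, \cite[Sec.~4]{HKT}}]
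\label{def:N}
Let $\Pc$ be a walk from $\infty$ to $-\infty$ in $\Gamma(E)$, with turning points
\begin{equation}
\label{eq:zigzag}
\infty=j_0>i_1<j_1>i_2<\dots>i_t<j_t>i_{t+1}=-\infty,
\end{equation}
where $t\ge0$ and $i_1,j_1,\dots,i_t,j_t\in\Pi$. We call $\Pc$ a \emph{path with condition~$N$} if
\begin{enumerate}
\item[(N1)] between consecutive turning points, $\Pc$ follows a longest chain of the interval that they bound, and
\item[(N2)] $i_m\not\le j_n$ whenever $1\le m<n\le t$.
\end{enumerate}
\end{definition}

For any walk $\Pc$, let $U(\Pc)\subset E$ be the set of pairs that $\Pc$ traverses upwards. In \cite{HKT} the corresponding subposet is called $\Pi'(\Pc)$.

\section{A Short Proof of the Digraph Characterization}
\label{sec:Proof}

We first record how to pass between lattice points and distances.

\begin{lemma}
\label{lem:potential}
Let $S\subset E$.
\begin{enumerate}
\item[(a)] If $\x\in C^\circ$ is sharp along $S$, then every walk from $a$ to $b$ in $\Gamma(S)$ has weight at least $x_a-x_b$. In particular, $\Gamma(S)$ has no negative cycle.
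\item[(b)] Suppose that $\Gamma(S)$ has no negative cycle and that $-\infty$ is reachable from the node $s$. Then some $\y\in C^\circ$ is sharp along $S$ and along every shortest path starting at $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every arc $a\to b$ has weight at least $x_a-x_b$. Add these inequalities along the walk.

(b) All nodes are reachable from $-\infty$ by up arcs, hence from $s$. Let $\delta(k)$ be the distance from $s$ to $k$, and put $y_k=\delta(-\infty)-\delta(k)$. By the triangle inequality, every arc $a\to b$ has weight at least $\delta(b)-\delta(a)=y_a-y_b$, with equality if the arc lies on a shortest path starting at $s$. For up arcs the inequality says $y_j-y_i\ge1$, and for down arcs it says $y_j-y_i\le1$. In both cases, equality says that $\y$ is sharp along $(i,j)$.
\end{proof}

\begin{theorem}[{\cite[Thm.~5.3, Cor.~5.4]{HKT}}]
\label{thm:main}
For a finite poset $\Pi$, the following are equivalent:
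\begin{enumerate}
\item $\Pi$ is level.
\item For every $S\subset E$, if $\Gamma(S)$ has no negative cycle, then neither has $\Gamma(S\cup L)$.
\item For every path $\Pc$ with condition~$N$, if $\Gamma(U(\Pc))$ has no negative cycle, then neither has $\Gamma(U(\Pc)\cup L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Lemma~\ref{lem:potential}(b) with $s=-\infty$ gives a point $\x\in C^\circ$ that is sharp along $S$. By levelness, $\x-\y\in C$ for some $\y\in C^\circ_r$. Then $1\le y_j-y_i\le x_j-x_i=1$ for $(i,j)\in S$, so $\y$ is sharp along $S$. Having height $r$, it is also sharp along $L$. Now apply Lemma~\ref{lem:potential}(a).

(2)$\Rightarrow$(3) is a specialization.

(3)$\Rightarrow$(1). Suppose that $\Pi$ is not level, and choose $\x\in C^\circ$ of least height outside $C^\circ_r+C$. Then $x_\infty>r$. Let $T$ be the set of pairs along which $\x$ is sharp.

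\smallskip
\emph{Step 1: $-\infty$ is reachable from $\infty$ in $\Gamma(T)$.}
Let $F$ be the set of nodes reachable from $\infty$, and suppose that $-\infty\notin F$. Since $F$ is closed upwards, its indicator vector $\one_F$ lies in $C$. A covering pair $(i,j)$ with $i\notin F$ and $j\in F$ is not in $T$, so it has $x_j-x_i\ge2$. Hence $\x-\one_F\in C^\circ$. This point has smaller height than $\x$, so it lies in $C^\circ_r+C$. But then so does $\x$, a contradiction.

\smallskip
\emph{Step 2: reverse a shortest path.}
Choose an inclusion-minimal $S\subset T$ such that $-\infty$ is reachable from $\infty$ in $\Gamma(S)$. By Lemma~\ref{lem:potential}(a), $\Gamma(S)$ has no negative cycle, and a shortest path $\Pc$ from $\infty$ to $-\infty$ in $\Gamma(S)$ has weight
\[
w(\Pc)\ge x_\infty>r.
\]
By Lemma~\ref{lem:potential}(b) with $s=\infty$, some $\y\in C^\circ$ is sharp along $\Pc$. Hence $\Gamma(U(\Pc))$ has no negative cycle, by Lemma~\ref{lem:potential}(a). On the other hand, the reverse of $\Pc$ is a walk from $-\infty$ to $\infty$ in $\Gamma(U(\Pc))$ of weight $-w(\Pc)$. Returning to $-\infty$ along a longest chain gives a closed walk in $\Gamma(U(\Pc)\cup L)$ of weight $r-w(\Pc)<0$.

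\smallskip
\emph{Step 3: $\Pc$ has condition~$N$.}
As $\Pc$ repeats no node, its turning points are as in \eqref{eq:zigzag}. Since $\y$ is sharp along $\Pc$, a monotone stretch with ends $i<j$ has $y_j-y_i\ge\rk[i,j]$ steps. This gives (N1). If $i_m\le j_n$ with $m<n$, we could go from $i_m$ to $j_n$ by up arcs and skip the down arc by which $\Pc$ leaves $j_m$. This contradicts the minimality of $S$ and gives (N2). Thus $\Pc$ violates (3).
\end{proof}

The minimality of $S$ is used only in Step~3. For the equivalence of (1) and (2), one may take $S=T$ and stop after Step~2.

\begin{corollary}[{\cite[Cor.~5.6]{HKT}}]
\label{cor:coNP}
Deciding whether a finite poset is level is in co-NP.
\end{corollary}

\begin{proof}
A set $S$ violating (2) certifies that $\Pi$ is not level. The set $L$ can be computed in polynomial time, and the Bellman--Ford algorithm tests $\Gamma(S)$ and $\Gamma(S\cup L)$ for negative cycles in polynomial time \cite[Sec.~8.3]{Schrijver}.
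\end{proof}

The next example shows why the proof passes from $\x$ to $\y$.

\begin{example}
\label{ex:two}
Let $\Pi$ consist of two chains $a_1<\dots<a_4$ and $b_1<\dots<b_4$, with the additional relation $b_1<a_4$. Then $r=5$, and the only point of $C^\circ_5$ takes the value $k$ at $a_k$ and at $b_k$. The point $\x$ of height $6$ in Figure~\ref{fig:two} lies outside $C^\circ_5+C$, because $x_{a_4}-x_{b_1}=2<3$. Its sharp pairs all belong to $L$, so $T$ itself does not violate (2). The path $\Pc$ descends from $\infty$ to $b_1$, ascends to $a_4$, and descends to $-\infty$. It has weight $7$. The distances from $\infty$ give the point $\y$, which is also sharp along $(b_1,a_4)$, and $U(\Pc)=\{(b_1,a_4)\}$ violates (2).
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65,dot/.style={circle,fill,inner sep=1.6pt}]
\foreach \sh/\off/\hh/\sty in {0/1/6/thin,8/2/7/ultra thick}{
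\begin{scope}[xshift=\sh cm]
\draw (0,4)--(1.5,5) (1.5,0)--(3,1);
\draw[ultra thick] (1.5,0)--(0,1)--(0,4) (3,1)--(3,4)--(1.5,5);
\draw[\sty] (3,1)--(0,4);
\foreach \n in {1,2,3,4}{
\pgfmathtruncatemacro{\val}{\n+\off}
\node[dot,label=left:{$\n$}] at (0,\n) {};
\node[dot,label=right:{$\val$}] at (3,\n) {};}
\node[dot,label=below:{$0$}] at (1.5,0) {};
\node[dot,label=above:{$\hh$}] at (1.5,5) {};
\end{scope}}
\end{tikzpicture}
\caption{The points $\x$ (left) and $\y$ (right) of Example~\ref{ex:two}. In each diagram the $a_k$ form the left column. Sharp pairs are drawn thick.}
\label{fig:two}
\end{figure}

\section{Miyazaki's Characterization}
\label{sec:Miyazaki}

To recover Miyazaki's criterion, we observe that the hypothesis in part (3) of Theorem~\ref{thm:main} always holds.

\begin{proposition}
\label{prop:auto}
If $\Pc$ is a path with condition~$N$, then $\Gamma(U(\Pc))$ has no negative cycle.
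\end{proposition}

\begin{proof}
Every cycle contains a down arc. Label each down arc of a given cycle by an index $m$ such that its pair lies on the ascent of $\Pc$ from $i_m$ to $j_m$. If a down arc has label $m$ and the next one has label $n$, then only up arcs lie between them, so $i_m\le j_n$. By (N2), $n\le m$. Going around the cycle, we see that all labels equal the same $m$, and hence that all nodes of the cycle are $\ge i_m$. The function $k\mapsto\rk[i_m,k]$ rises by at least $1$ along each up arc of the cycle. By (N1), it drops by exactly $1$ along each down arc. So the cycle has at least as many down arcs as up arcs.
\end{proof}

By (N1), a path with condition~$N$ has weight
\[
w(\Pc)=\sum_{m=1}^{t+1}\rk[i_m,j_{m-1}]-\sum_{m=1}^{t}\rk[i_m,j_m].
\]
This is the number that Miyazaki attaches to the sequence $i_1,j_1,\dots,i_t,j_t$. For $t=0$ it equals $r$.

\begin{corollary}[{\cite[Thm.~3.9]{Miyazaki}}]
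A finite poset is level if and only if $w(\Pc)\le r$ for every path $\Pc$ with condition~$N$.
\end{corollary}

\begin{proof}
If $\Pi$ is not level, the proof of Theorem~\ref{thm:main} produces such a path with $w(\Pc)>r$. If $\Pi$ is level and $\Pc$ has condition~$N$, then $\Gamma(U(\Pc)\cup L)$ has no negative cycle, by Proposition~\ref{prop:auto} and Theorem~\ref{thm:main}. The reverse of $\Pc$ followed by a longest chain is a closed walk in this digraph, so its weight $r-w(\Pc)$ is nonnegative.
\end{proof}

\end{document}
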